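# Sharp transferability of finite distributive lattices relative to a variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrung proved that the gluing of two squares is sharply transferable with respect to a lattice variety 𝒱 exactly when 𝒱 ⊆ ℳ_ω. We extend this theorem to infinite families of finite distributive lattices, and determine, for every planar one, all modular varieties with respect to which it is sharply transferable. The gluing of three squares is sharply transferable only with respect to distributive varieties, which answers Wehrung's Problem 2 negatively. We also settle the question on distributive lattices in his Problem 1: a largest variety always exists for projectivity, but need not exist for sharp transferability. Finally, we characterize the finite distributive lattices that are sharply transferable with respect to all modular lattices, and the varieties in which every lattice is pure in its ideal lattice.

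## 1. Introduction

Write 𝒟 and ℳ for the varieties of distributive and of modular lattices, and ℳ_ω for the variety generated by the lattices of length two. Id L is the ideal lattice of L.

Let P be a finite lattice and 𝒱 a class of lattices. A *choice function* for a homomorphism φ: P → Id L is a map f: P → L with f(x) ∈ φ(x) for all x. With respect to 𝒱, the lattice P is:

- *sharply transferable* if every embedding φ: P → Id L with L ∈ 𝒱 admits a homomorphism g: P → L such that g(x) ∈ φ(y) ⇔ x ≤ y;
- *ideal-projective* if, for every homomorphism φ: P → Id L with L ∈ 𝒱, every choice function lies below a choice homomorphism;
- *projective* if homomorphisms from P lift along every surjective homomorphism between members of 𝒱.

For P finite distributive and 𝒱 a variety, the first two properties are equivalent, and both follow from the third [W, Corollary 3.10]. We use this throughout.

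### Previous results

1. Every finite distributive lattice is sharply transferable with respect to 𝒟 (Gaskill [Ga], Nelson [N]).
2. Let Sₙ consist of n squares, the top of each identified with the bottom of the next. Then S₂ (called D₄ in [W]) is sharply transferable with respect to a variety 𝒱 if and only if 𝒱 ⊆ ℳ_ω (Wehrung [W, Theorem 5.4]).
3. The embedding L → Id L is *pure* if every finite system of equations with parameters in L that is solvable in Id L is solvable in L. It is pure for every distributive L [N]. It fails to be pure for some L in the variety generated by M₃,₃ [W, Theorem 5.5].

Wehrung asks three questions about finite distributive lattices D. To my knowledge they have remained open.

- Is there always a largest variety with respect to which D is ideal-projective, respectively projective [W, Problem 1]?
- Is D always sharply transferable with respect to ℳ_ω [W, Problem 2]?
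- Is D always projective with respect to the relatively complemented modular lattices [W, §4]?

### New results

Throughout, D is a finite distributive lattice. Its *primes* are 0 and the join-irreducible elements. They form a poset J, and Ĵ = J ∪ {∞}, where ∞ is a new element above all of D.

- A *gap* is a non-prime element that is a meet of a nonempty set of primes. Thus D has no gap if and only if Ĵ is a lattice. By Balbes [B], this holds if and only if D is projective with respect to 𝒟.
- A *double gap* consists of primes p, q, u, v such that u is maximal among the primes below p∧q, v ≤ p∧q, and u∧v is not prime.
- D is *planar* if J has no three-element antichain.

**Theorem A.** *Let 𝒱 be a lattice variety.*

1. *If D has a double gap, then D is sharply transferable with respect to 𝒱 if and only if 𝒱 ⊆ 𝒟.*
2. *Suppose that the gaps of D form an antichain, or that D is planar and has no double gap. Then D is sharply transferable with respect to ℳ_ω. If moreover D has a gap, then it is sharply transferable with respect to 𝒱 if and only if 𝒱 ⊆ ℳ_ω.*

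The lattice S₂ has exactly one gap, so (2) extends Wehrung's theorem. The ten-element lattice S₃ has a double gap: take for p, q the side elements of the top square, and for u, v those of the middle square. So **Problem 2 has a negative answer**, and the Gaskill–Nelson theorem extends to no variety larger than 𝒟. There is no counterexample with fewer than ten elements (Corollary 4.3).

**Theorem B.** *The free distributive lattice generated by a four-element chain and one further element is ideal-projective with respect to two finitely generated varieties, but not with respect to their join. Hence there is no largest variety with respect to which it is ideal-projective.*

**Theorem C.** *For every D there is a largest variety with respect to which D is projective. It is defined by the finitely many identities (6.2) below.*

A *crown* is a subposet {u₁,…,uₙ,p₁,…,pₙ} with 2n elements, n ≥ 3, whose only strict comparabilities are uᵢ < pᵢ and uᵢ₊₁ < pᵢ (indices modulo n).

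**Theorem D.** *Let 𝒱 ⊆ ℳ be a variety containing the subspace lattice of some infinite-dimensional vector space, for example 𝒱 = ℳ. The following are equivalent:*

1. *D is sharply transferable with respect to 𝒱;*
2. *D is projective with respect to 𝒱;*
3. *Ĵ is a lattice containing no crown.*

The finite distributive lattices projective in ℳ were determined by Mitschke and Wille [MW], and I claim no novelty for that part. The new implication is (1)⇒(3). Wehrung's third question has a positive answer (Corollary 6.1).

A crown contains a three-element antichain. Theorems A and D therefore give the following trichotomy.

| Planar D | Sharply transferable with respect to |
|---|---|
| no gap | every modular variety |
| a gap, but no double gap | exactly the subvarieties of ℳ_ω |
| a double gap | exactly the subvarieties of 𝒟 |

**Theorem E.** *For a variety 𝒱, the embedding L → Id L is pure for all L ∈ 𝒱 if and only if 𝒱 ⊆ 𝒟.*

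## 2. Preliminaries

Let K be a lattice with 0, let ξ ∈ K, and let s ∈ D ∪ {∞}. Define $\xi_s\colon D\to K$ to have value ξ at x ≥ s and value 0 elsewhere. If ξ∧η = 0, then $\xi_r\vee\eta_s$ preserves meets. If also r, s ∈ Ĵ, it is a lattice homomorphism.

For n ≥ 2, let Cₙ be the distributive lattice whose join-irreducibles are u₁,…,uₙ,p₁,…,pₙ, ordered only by uᵢ, uᵢ₊₁ < pᵢ (indices modulo n). Thus C₂ = S₂.

**Lemma 2.1.**

(a) *Ideal-projectivity with respect to 𝒱 passes to retracts.*

(b) *If D has a gap, then S₂ is a retract of D.*

(c) *If Ĵ contains a crown with 2n elements, then Cₙ is a retract of D.*

*Proof.* (a) Let ι: E → D and ρ: D → E satisfy ρι = id. Given φ and a choice function f on E, take a choice homomorphism g ≥ fρ for φρ. Then gι is as required.

For (b) and (c), identify D with the lattice of nonempty proper down-sets of Ĵ. Suppose that {0,∞} ⊆ Y ⊆ Ĵ and that ρ: Ĵ → Y is an isotone retraction. The maps W ↦ ρ⁻¹(W) and W ↦ W∩Y then exhibit the lattice of nonempty proper down-sets of Y as a retract of D.

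(b) There are primes p, q with p∧q not prime, and hence two distinct maximal primes u, v below p∧q. Let Y = {0,u,v,p,q,∞}. An element x ∈ Ĵ above both u and v is not below both p and q. Send it to p if x ≤ p, to q if x ≤ q, and to ∞ otherwise. Send any other x to u if x ≥ u, to v if x ≥ v, and to 0 otherwise. This is an isotone retraction.

(c) Let Y be the crown together with 0 and ∞. The poset Y is a lattice. Send x to the join in Y of {y ∈ Y : y ≤ x}. ∎

## 3. An obstruction

The next lemma reduces failure of ideal-projectivity to a finite check. It was suggested by the lattice of sequences in M₃,₃ used in [W, Theorem 5.4].

**Lemma 3.1.** *Let P be a finite lattice. For i ∈ ℤ/2, let Kᵢ be a lattice with elements jᵢ ≤ mᵢ, let wᵢ ∈ P, and let $h_i^-\le h_i^+$ be homomorphisms P → Kᵢ. Assume:*

(a) *for all i, all x ∈ P and both signs ε, either $h_i^\varepsilon(x)\le m_i$ or $h_{i+1}^\varepsilon(x)\ge j_{i+1}$;*

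(b) *every homomorphism g with $h_i^-\le g\le h_i^+$ and $g(w_i)\ge j_i$ satisfies $g(w_{i+1})\nleq m_i$;*

(c) *$j_0\le h_0^+(w_0)$ and $j_0\nleq h_0^-(w_0)$.*

*Then P is not ideal-projective with respect to any variety containing K₀ and K₁.*

*Proof.* Extend the data periodically to all n < ω. The set
$$L=\Big\{t\in\prod_{n<\omega}K_n:\ \text{for all } n,\ t_n\le m_n\ \text{ or }\ t_{n+1}\ge j_{n+1}\Big\}$$
is a sublattice of the product. For N < ω define
$$f_N(x)_n=\begin{cases}h_n^+(x)&n<N,\\ h_n^-(x)\vee(h_n^+(x)\wedge j_n)&n=N,\\ h_n^-(x)&n>N.\end{cases}$$
By (a), $f_N(x)\in L$; for the pair of positions (N, N+1) this uses $j_N\le m_N$. The $f_N(x)$ increase with N and generate the ideal
$$\varphi(x)=\{t\in L:\ t_n\le h_n^+(x)\text{ for all }n,\ \ t_n\le h_n^-(x)\text{ for almost all }n\}.$$
This description shows that φ preserves meets. It preserves joins because $f_N(x\vee y)\le f_{N+1}(x)\vee f_{N+1}(y)$.

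Suppose that g ≥ f₁ is a choice homomorphism for φ. Its components satisfy $h_n^-\le g_n\le h_n^+$, and g₀(w₀) ≥ j₀. If $g_n(w_n)\ge j_n$, then $g_n(w_{n+1})\nleq m_n$ by (b), so $g_{n+1}(w_{n+1})\ge j_{n+1}$ by the definition of L. Hence $g_n(w_0)\ge j_0$ for all even n. By (c), this contradicts g(w₀) ∈ φ(w₀). ∎

**Proof of Theorem A(1).** If 𝒱 ⊆ 𝒟, apply the Gaskill–Nelson theorem. If 𝒱 is not modular, apply Lemma 2.1(a),(b) and Wehrung's theorem on S₂. In the remaining case 𝒱 contains M₃, whose atoms we call α, β, γ.

Let p, q, u, v be a double gap. Note that v ≰ u. Choose distinct maximal primes p′, q′ below u∧v. Apply Lemma 3.1 with K₀ = K₁ = M₃, jᵢ = mᵢ = γ, w₀ = u, w₁ = p′, and
$$h_0^-=\gamma_v,\qquad h_0^+=\alpha_{p'}\vee\beta_{q'},\qquad h_1^-=\alpha_p\vee\beta_q,\qquad h_1^+=\gamma_0\vee 1_u .$$
Here γ₀ is the constant map with value γ. Since p′, q′ ≤ v and u ≤ p, q, we have $h_i^-\le h_i^+$. Condition (c) is clear.

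Condition (a) holds for i = 0 because $h_0^-\le\gamma\le h_1^+$ everywhere. If $h_1^-(x)\nleq\gamma$, then x ≥ p or x ≥ q, so $h_0^-(x)=\gamma$. If $h_1^+(x)\nleq\gamma$, then x ≥ u, so $h_0^+(x)=1$. Thus (a) holds for i = 1.

For (b) with i = 0, we have g(u), g(v) ≥ γ, so g(u∧v) ≥ γ. The map $h_0^+$ vanishes on all primes below u∧v except p′ and q′. Hence γ ≤ g(p′)∨g(q′), with g(p′) ≤ α and g(q′) ≤ β. This forces g(p′) = α ≰ γ.

For (b) with i = 1, g(p′) ≥ γ gives g(p) ≥ α∨γ = 1 and g(q) ≥ β∨γ = 1. So g(p∧q) = 1. By the maximality of u, every prime r ≠ u below p∧q has $g(r)\le h_1^+(r)=\gamma$. Hence g(u) ≰ γ. ∎

## 4. Positive results for ℳ_ω

Fix L ∈ ℳ_ω, a homomorphism φ: D → Id L, and a choice function $f_*$.

The variety ℳ_ω is locally finite. By Jónsson's lemma [J], L embeds in a product of lattices of length two, each of which we may take to have at least three atoms. We call the projections *coordinates*, and write $t\mapsto\bar t$ for the one under discussion. A homomorphism from D into such a factor has at most two atoms in its range. It therefore has the form $\beta_q\vee\alpha_s$ with α, β distinct atoms and q, s ∈ Ĵ.

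Suppose that 0 ∈ Y ⊆ D and that e(y) ∈ φ(y) for y ∈ Y. Define a choice function ê, with ê ≥ e on Y, by
$$\hat e(x)=\bigvee\Big\{\bigwedge e[F]:\ \varnothing\ne F\subseteq Y,\ \bigwedge F\le x\Big\}.$$
If in some coordinate ē takes its values in {0,α,β,1}, with α, β distinct atoms, then
$$\overline{\hat e}=\beta_q\vee\alpha_s,\qquad q=\bigwedge\{y:\bar e(y)\ge\beta\},\quad s=\bigwedge\{y:\bar e(y)\ge\alpha\}. \tag{4.1}$$
Here an empty meet is ∞.

Let f be a choice function and Γ a set of gaps. Call a choice function m *(Γ,f)-admissible* if in every coordinate we can write $\bar m=\beta_q\vee\alpha_s$, with α, β distinct atoms, q ∈ Ĵ and s ∈ Ĵ∪Γ, so that

(†) if s ∈ Γ and q ≰ s, then $\alpha\le\bar f(r)$ for some prime r ≤ s.

An admissible map preserves meets, and a (∅,f)-admissible map is a lattice homomorphism.

**Lemma 4.1.** *Let Γ be the set of all gaps of D. There are a choice function f and a (Γ,f)-admissible m such that every homomorphism g ≥ m satisfies $g\ge f_*$.*

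*Proof.* Choose finite sublattices L₀ ⊆ L₁ ⊆ ⋯ of L, with L₀ containing the range of $f_*$, such that the maps $f_i(x)=\max(L_i\cap\varphi(x))$ satisfy
$$f_i(x)\le\bigvee\{f_{i+1}(p):p\in J,\ p\le x\}. \tag{4.2}$$
This is possible because φ(x) is the join of the corresponding φ(p).

Enumerate J = {p₁,…,pₙ} so that $p_l<p_k$ implies l > k. Put
$$e_k=f_{2k}(p_k),\qquad a(p)=\bigvee_{p_k\le p}e_k\quad(p\in J),\qquad m=\hat a,\qquad f=f_{2n+1}.$$
A homomorphism g ≥ m satisfies $g(x)\ge\bigvee_{p\le x}f_1(p)\ge f_0(x)\ge f_*(x)$.

Fix a coordinate. If all $\bar e_k$ vanish, then $\bar m=0$. Otherwise let k be largest with $\bar e_k\neq0$, and put $q=p_k$ and $\beta=\bar e_k$. We claim that
$$t\in L_{2k+1}\cap\varphi(x)\ \text{ and }\ q\nleq x\quad\Longrightarrow\quad\beta\wedge\bar t=0. \tag{4.3}$$
Indeed, every prime below q∧x has index greater than k. So (4.2) gives
$$e_k\wedge t\le f_{2k+1}(q\wedge x)\le\bigvee_{l>k}e_l,$$
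and the right side vanishes in our coordinate.

Apply (4.3) to the join t of those $e_l$ with l < k and $p_l\ngeq q$, taking for x the join of these $p_l$. (If there are none, read $\bar t=0$.) For primes p ≱ q we get $\bar a(p)\le\bar t$, where $\beta\wedge\bar t=0$. For primes p ≥ q we have $\bar a(p)\ge\beta$.

If β = 1, then $\bar m=1_q$ is a homomorphism. Otherwise β is an atom, and we choose an atom α ≠ β with $\bar t\le\alpha$. By (4.1),
$$\bar m=\beta_q\vee\alpha_s,\qquad s=\bigwedge U,\quad U=\{p\in J:\bar a(p)\ge\alpha\},$$
and s ∈ Ĵ∪Γ.

To check (†), suppose that s is a gap and q ≰ s. The element
$$t'=\bigwedge_{p\in U}\ \bigvee\{e_l: l\le k,\ p_l\le p\}$$
lies in $L_{2k}\cap\varphi(s)$, and $\bar t'\ge\alpha$. By (4.2), it lies below
$$t''=\bigvee\{f_{2k+1}(r):r\in J,\ r\le s\}\in L_{2k+1}\cap\varphi(s).$$
By (4.3), $\beta\wedge\bar t''=0$, so $\bar t''=\alpha$. Hence $\bar f_{2k+1}(r)=\alpha$ for some prime r ≤ s. ∎

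In particular, **a finite distributive lattice without gaps is ideal-projective with respect to ℳ_ω.** We now remove gaps one at a time.

**Lemma 4.2.** *Assume the hypothesis of Theorem A(2). If m is (Γ,f)-admissible and c is minimal in Γ, then some m′ ≥ m is (Γ∖{c},f)-admissible.*

*Proof.* In each coordinate write $\bar m=\beta_q\vee\alpha_s$ as in the definition. By the minimality of c, if s ≤ c then s is prime or s = c.

*Case 1: the gaps form an antichain.* The lattice [0,c] has no gaps. So there is a choice homomorphism g: [0,c] → L for the restriction of φ, with g ≥ m∨f on [0,c]. Put
$$m'(x)=m(x)\vee\bigvee\{g(r)\wedge m(c): r\in J,\ r\le x\wedge c\}.$$
This is a choice function. In a given coordinate there are four possibilities.

- $\bar m(c)=0$. Then $\bar m'=\bar m$ and s ≠ c.
- $\bar m(c)=1$. Then $\bar m(x)=\bar m(x\wedge c)\le\bar g(x\wedge c)$. So $\bar m'(x)=\bar g(x\wedge c)$, and $\bar m'$ is a homomorphism.
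- $\bar m(c)=\beta$. Then q ≤ c and s ≰ c. The primes r ≤ c with $\bar g(r)\ge\beta$ include q and are closed under meets. Let w be the least one. Then $\bar m'=\beta_w\vee\alpha_s$, and (†) persists because w ≤ q.
- $\bar m(c)=\alpha$. Then s ≤ c and q ≰ c. Some prime r ≤ s has $\bar g(r)\ge\alpha$: take r = s if s is prime, and use (†) otherwise. So there is a least prime w ≤ c with $\bar g(w)\ge\alpha$, and w ≤ s. Then $\bar m'=\beta_q\vee\alpha_w$ is a homomorphism.

*Case 2: D is planar and has no double gap.* There are exactly two maximal primes u, v below c, and c = u∨v. Also c is the meet of the two minimal primes above it. As there is no double gap,
$$r\wedge u\ \text{ and }\ r\wedge v\ \text{ are prime for every prime } r\le c. \tag{4.4}$$
Choose U ∈ φ(u) and V ∈ φ(v) with m(c) ≤ U∨V. Enlarge them so that U ≥ m(r)∨f(r) for all primes r ≤ u, and likewise for V and v. Define e: D → L by
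$$e(u)=U\wedge m(c),\qquad e(v)=V\wedge m(c),\qquad e=m\ \text{ elsewhere}.$$
Put m′ = ê, so that m′ ≥ e ≥ m.

Fix a coordinate. We first arrange that ē takes its values in {0,α,β,1}. This is automatic if $\bar m(c)\ne1$. Suppose that $\bar m(c)=1$, so that q, s ≤ c. If s < q, then both are prime, and we interchange the pairs (β,q) and (α,s). By the symmetry between u and v we may assume q ≤ u, so ē(u) ∈ {β,1}.

If $\bar m(v)\neq0$, then ē(v) ∈ {α,β,1} and we are done. Otherwise q, s ≰ v. Then q and s are comparable, since otherwise {q,s,v} would be an antichain of primes. So q ≤ s, and $\bar m=\beta_q\vee1_s$ does not depend on α. We re-choose the atom α ≠ β so that ē(v) ∈ {0,α,β,1}.

Now (4.1) gives $\bar m'=\beta_{q'}\vee\alpha_{s'}$. Here q′ is the meet of q with those of u, v at which ē ≥ β, and s′ is obtained in the same way from s and α. If q ≰ c then q′ = q, and otherwise q′ is prime by (4.4). For s there are three possibilities.

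- If s ≰ c, then s′ = s. Nothing was re-chosen, and (†) persists because q′ ≤ q.
- If s is a prime below c, then s′ is prime by (4.4).
- If s = c, then ē(u) ≥ α or ē(v) ≥ α. When $\bar m(c)=\alpha$ this follows from (†). When $\bar m(c)=1$ it follows from ē(u)∨ē(v) = 1. So s′ ∈ {u, v, u∧v} is prime. ∎

**Proof of Theorem A(2).** Lemma 4.1 and repeated use of Lemma 4.2 give a choice homomorphism above $f_*$. So D is ideal-projective with respect to ℳ_ω and its subvarieties. If D has a gap, the converse follows from Lemma 2.1 and Wehrung's theorem on S₂. ∎

**Corollary 4.3.** *Every distributive lattice with at most nine elements is sharply transferable with respect to ℳ_ω.*

*Proof.* It suffices to show that two gaps c < c′ force |D| ≥ 10. Gaps are both join-reducible and meet-reducible, so the disjoint intervals [0,c] and [c′,1] each have at least four elements.

There are primes u, u′ with u ≤ c′, u ≰ c, u′ ≥ c and u′ ≱ c′. Both lie outside these intervals, so we are done unless u = u′. In that case c < u < c′, and any prime below c′ but not below u is a tenth element. ∎

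## 5. A distributive lattice with no largest variety

**Lemma 5.1.** *If a finite lattice P is ideal-projective with respect to a variety 𝒱, then its dual is ideal-projective with respect to the dual variety.*

*Proof.* A *ladder* in L is a finite or infinite sequence f₀ ≤ f₁ ≤ ⋯ of isotone maps P → L such that
$$f_k(x\vee y)\le f_{k+1}(x)\vee f_{k+1}(y),\qquad f_k(x)\wedge f_k(y)\le f_{k+1}(x\wedge y).$$
We show that ideal-projectivity is equivalent to the following condition:

(∗) There is N such that, for every ladder $f_0,\dots,f_N$ in a member of 𝒱, some homomorphism g satisfies $f_0\le g\le f_N$.

This suffices, since (∗) is preserved by reversing all orders and replacing k by N−k.

Above any choice function one can build, inductively, an infinite ladder of choice functions. So (∗) implies ideal-projectivity.

Conversely, let F be presented in 𝒱 by generators $f_k(x)$, for k < ω and x ∈ P, and the ladder relations. Then $\varphi(x)=\bigcup_k{\downarrow}f_k(x)$ defines a homomorphism P → Id F. Ideal-projectivity gives a homomorphism g with $f_0\le g\le f_M$ for some M. Write the g(x) as terms in the generators. The finitely many equations and inequalities just asserted about g follow in 𝒱 from finitely many defining relations. Any N ≥ M bounding all the indices involved satisfies (∗). ∎

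Let Fₙ be the free distributive lattice on generators x₁ ≤ ⋯ ≤ xₙ and z. It is self-dual.

Elements X₁ ≤ ⋯ ≤ Xₙ and Z of any lattice define a homomorphism from Fₙ if and only if
$$X_j\wedge(X_i\vee Z)=X_i\vee(X_j\wedge Z)\qquad(i<j). \tag{5.1}$$
Necessity is clear. For sufficiency, adjoin new bounds X₀ and Xₙ₊₁, and let t(i,j) be the common value of the two sides, for 0 ≤ i ≤ j ≤ n+1. These pairs form a distributive lattice. The left side shows that t preserves meets, and the right side shows that it preserves joins. The range of t contains every Xᵢ and Z, so these elements generate a distributive lattice.

Write the Boolean lattice with atoms a, b, c as {0,a,b,c,ab,ac,bc,1}. Define two nine-element lattices:

- K₀ is obtained by adding an element a⁺ with a < a⁺ < ab, ac;
- K₁ is obtained by adding an element d with bc < d < 1.

They are dual to each other. Let 𝒱ᵢ be the variety generated by Kᵢ.

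**Proposition 5.2.** *Every Fₙ is ideal-projective with respect to 𝒱₀ and with respect to 𝒱₁.*

*Proof.* By Lemma 5.1 it suffices to treat 𝒱₀. In K₀ the filter ↑t is modular for every t ≠ 0. This property passes to sublattices of K₀ and their homomorphic images. By Jónsson's lemma, every L ∈ 𝒱₀ is a subdirect product of finite lattices with this property.

Let φ: Fₙ → Id L send the generators to I₁ ⊆ ⋯ ⊆ Iₙ and H. Let x₁ ≤ ⋯ ≤ xₙ and z now denote arbitrary elements with xᵢ ∈ Iᵢ and z ∈ H. Every member of a term in these ideals lies below the same term in such elements. It therefore suffices to find Xᵢ ≥ xᵢ in Iᵢ and Z ≥ z in H, with the Xᵢ increasing, that satisfy (5.1).

For j = n, n−1, …, 1, choose $y_j\ge x_j$ in $I_j$ and $\rho_j\in I_j\cap H$ so that, with $z_j=z\vee\rho_{j+1}\vee\dots\vee\rho_n$,
$$y_j\wedge(x_i\vee z_j)\le y_i\vee\rho_j\qquad(i<j). \tag{5.2}$$
This is possible. Once $y_j$ and $z_j$ are known, the left side lies in $I_j\cap(I_i\vee H)=I_i\vee(I_j\cap H)$. So we can choose $\rho_j$, together with lower bounds in $I_i$ for the later elements $y_i$.

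Put
$$r_j=\rho_1\vee\dots\vee\rho_j,\qquad Z=z\vee r_n,\qquad X_j=(x_j\vee Z)\wedge\bigwedge_{l\ge j}(y_l\vee r_l).$$
The $X_j$ increase, $x_j\vee r_j\le X_j\in I_j$, and $X_j\vee Z=x_j\vee Z$. We check (5.1) in one subdirect factor, omitting the projection from the notation.

If $X_j\wedge Z\neq0$, the filter above this element is modular. It contains Z and $X_i\vee(X_j\wedge Z)\le X_j$, and the modular law for these three elements is (5.1).

If $X_j\wedge Z=0$, then $r_j=0$, so $Z=z_j$ and $X_j\le y_j$. Let $T=X_j\wedge(x_i\vee Z)$, the left side of (5.1). For i ≤ l < j, (5.2) gives $T\le y_j\wedge(x_l\vee z_j)\le y_l$. For l ≥ j we have $T\le X_j\le y_l\vee r_l$. Hence $T\le X_i$, and (5.1) follows. ∎

**Proof of Theorem B.** It remains to show that F₄ is not ideal-projective with respect to 𝒱₀∨𝒱₁. Apply Lemma 3.1 with w₀ = w₁ = z, (j₀,m₀) = (b,ab), (j₁,m₁) = (c,ac), and the following homomorphisms.

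| | x₁ | x₂ | x₃ | x₄ | z |
|---|---|---|---|---|---|
| $h_0^-$ | a | a⁺ | ab | ab | 0 |
| $h_0^+$ | a | ac | 1 | 1 | bc |
| $h_1^-$ | 0 | 0 | b | d | a |
| $h_1^+$ | c | c | bc | d | 1 |

The first and last rows generate chains. The middle rows generate {0,a,c,ac,bc,1} and {0,a,b,ab,d,1}, each a product of two chains. So all four rows define homomorphisms, and $h_i^-\le h_i^+$.

Condition (c) is clear. Condition (a) asserts membership in a sublattice of $K_i\times K_{i+1}$, so it suffices to check it on the generators. There it is read off the table.

For (b) with i = 0, we have g(x₁) = a, g(x₂) ∈ {a⁺,ac} and g(z) ∈ {b,bc}. If g(z) = b, the two sides of (5.1) for g(x₁), g(x₂), g(z) are a⁺ and a, which is impossible. So g(z) = bc ≰ ab.

For (b) with i = 1, we have g(x₃) ∈ {b,bc}, g(x₄) = d and g(z) ∈ {ac,1}. If g(z) = ac, the two sides of (5.1) for g(x₃), g(x₄), g(z) are d and bc, which is impossible. So g(z) = 1 ≰ ac. ∎

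## 6. Projectivity and modular lattices

The construction below uses the classical method of least and greatest preimages in free lattices, due to Jónsson and McKenzie. Compare the projective covers of Day, Gaskill and Poguntke [DGP].

Let p range over J and r over Ĵ∖{0}. In variables $t_p$, define the terms
$$b_r=\bigvee_{p\ngeq r}t_p,\qquad a_p=\bigwedge_{r\nleq p}b_r .$$
We have $t_p\le a_p$, and $a_p\le b_r$ whenever r ≰ p. So in every lattice
$$a_p=\bigwedge_{r\nleq p}b_r,\qquad b_r=\bigvee_{p\ngeq r}a_p. \tag{6.1}$$
Any families satisfying (6.1) are isotone.

For x ∈ D put $A(x)=\bigvee_{p\le x}a_p$ and $B(x)=\bigwedge_{r\nleq x}b_r$. Then A preserves joins and B preserves meets. Let Π(D) be the variety defined by the identities
$$A(x)=B(x)\qquad(x\in D). \tag{6.2}$$

**Proof of Theorem C.** We show that D is projective with respect to 𝒱 if and only if 𝒱 ⊆ Π(D).

Let $r^\dagger$ be the largest element of D that is not above r. Every x ∈ D is the meet of the $r^\dagger$ with r ≰ x. So under the substitution $t_p\mapsto p$, the terms $b_r$, $a_p$ and A(x) take the values $r^\dagger$, p and x.

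Let h: L → K be surjective, with L ∈ Π(D), and let f: D → K be a homomorphism. Choose $t_p\in L$ with $h(t_p)=f(p)$. Then A = B is a homomorphism D → L, and hA = f.

Conversely, let D be projective with respect to 𝒱. We may assume that 𝒱 is nontrivial, so that D ∈ 𝒱. Let F be free in 𝒱 on the $t_p$, and let h: F → D send $t_p$ to p. The sublattice F′ generated by the $a_p$ maps onto D, so there is a homomorphism g: D → F′ with hg = id. For w ∈ F′, induction on terms in the $a_p$ gives
$$h(w)\ge p\ \Rightarrow\ w\ge a_p,\qquad h(w)\ngeq r\ \Rightarrow\ w\le b_r .$$
Hence A ≤ g ≤ B.

Since $A(p)=a_p=B(p)$, the maps g and A agree on primes, so g = A. Since $A(r^\dagger)=b_r\ge B(r^\dagger)$, the maps g and B agree on all $r^\dagger$, so g = B. Thus (6.2) holds for the free generators of F, and hence in 𝒱. ∎

**Proof of Theorem D.** The implication (2)⇒(1) is in [W, Corollary 3.10].

*(3)⇒(2).* We show that ℳ ⊆ Π(D). More precisely, let Y be a finite crown-free lattice with bounds 0 ≠ ∞. Let $(a_p)_{p\neq\infty}$ and $(b_r)_{r\ne0}$ be families indexed by Y that satisfy (6.1) in a modular lattice. We prove by induction on |Y| that
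$$A(W):=\bigvee_{p\in W}a_p\quad\text{equals}\quad B(W):=\bigwedge_{r\notin W}b_r$$
for every nonempty proper down-set W of Y. This is clear if |Y| = 2.

By Kelly and Rival [KR], a finite crown-free lattice has a chain of sublattices of all sizes 1,…,|Y|. Adjoin 0 and ∞ to each member of the chain. If |Y| > 2, we obtain e ≠ 0, ∞ such that Y′ = Y∖{e} is a sublattice. So e has a unique lower cover e⁻ and a unique upper cover e⁺.

For p ∈ Y′∖{∞}, put $a'_p=\bigwedge\{b_r:r\in Y',\ r\nleq p\}$. We claim that
$$a'_p=a_p\vee a_e\ \text{ if }p\ge e^-,\qquad a'_p=a_p\ \text{ otherwise.}$$
This is clear if p ≥ e. If p ≱ e⁻, it follows from $b_{e^-}\le b_e$. In the remaining case, $a_p=a'_p\wedge b_e$ and $a_e\le a'_p\le b_{e^+}=b_e\vee a_e$. Modularity then gives $a'_p=a_p\vee a_e$.

Consequently, if W contains both or neither of e⁻ and e, then A(W) and B(W) are unchanged on passing to W∖{e} and the families a′, b on Y′. Taking W = {p : p ≱ r} for r ∈ Y′∖{0} shows that a′, b satisfy (6.1) on Y′. By induction, A(W) = B(W) whenever W contains both or neither of e⁻ and e.

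Finally, let e⁻ ∈ W and e ∉ W. Then W∪{e} is a down-set of the previous kind. Moreover $A(W)\le b_e$ and $a_e\wedge b_e=a_{e^-}$. So
$$B(W)=B(W\cup\{e\})\wedge b_e=(A(W)\vee a_e)\wedge b_e=A(W)\vee a_{e^-}=A(W).$$

*(1)⇒(3).* By Lemma 2.1, it suffices to show that no Cₙ with n ≥ 2 is ideal-projective with respect to 𝒱. The construction generalizes [W, Theorem 4.3], which treats n = 2.

Over the given field, let V have basis v₀, v₁, …. Define S: V → V by Sv₀ = 0 and $Sv_{k+1}=v_k$. Let E = Vⁿ, with coordinate embeddings ιᵢ: V → E. The subspace lattice L of E belongs to 𝒱. Define linear maps V → E by
$$c_i=\iota_i-\iota_{i+1}\quad(i<n),\qquad c_n=\iota_n-\iota_1+\iota_1S .$$
The map σ: Vⁿ → E given by $\sigma(w_1,\dots,w_n)=\sum c_i(w_i)$ has a one-dimensional kernel N, spanned by (v₀,…,v₀).

For x ∈ Cₙ put
$$E(x)=\sum_{u_i\le x}\iota_iV,\qquad G(x)=\sum_{p_i\le x}c_iV\subseteq E(x).$$
Let φ(x) be the ideal of all subspaces of E(x) that are finite-dimensional modulo G(x). The map x ↦ E(x) is a lattice homomorphism and G preserves joins, so φ preserves joins.

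For subspaces P, Q of Vⁿ we have σP ∩ σQ = σ((P+N)∩Q), which has dimension at most one modulo σ(P∩Q). Hence G(x)∩G(y) is finite-dimensional modulo G(x∧y). A subspace that is finite-dimensional modulo each of G(x) and G(y) is also finite-dimensional modulo their intersection. So φ preserves meets.

Suppose that g ≥ G is a choice homomorphism. Then g(uᵢ) is a finite-dimensional subspace of ιᵢV. Let w ∈ V satisfy ι₁Sw ∈ g(u₁). Since $\sum_i c_i(w)=\iota_1Sw$ and u₁ ≤ pₙ, we get
$$c_1(w)\in g(p_1)\cap g(p_2\vee\dots\vee p_n)=g(u_1\vee u_2)=g(u_1)+g(u_2).$$
Comparing first coordinates gives ι₁w ∈ g(u₁). By induction, $\iota_1v_k\in g(u_1)$ for all k. This contradicts finite dimensionality. ∎

**Corollary 6.1.** *Every finite distributive lattice is projective with respect to the class of relatively complemented modular lattices.*

*Proof.* Finite Boolean lattices satisfy condition (3) of Theorem D, so they are projective with respect to ℳ. It therefore suffices to factor a given homomorphism f: D → K, with K relatively complemented and modular, through a finite Boolean lattice. We argue as in [W, Theorem 4.1].

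List the join-irreducibles as p₁,…,pₙ, so that $p_i\le p_k$ implies i ≤ k. Let $p_k^-$ be the lower cover of $p_k$ in D, and let $t_k$ be a complement of $f(p_k^-)$ in $[f(0),f(p_k)]$. For k > 1,
$$t_k\wedge(t_1\vee\dots\vee t_{k-1})\le t_k\wedge f(p_k^-)=f(0).$$
By modularity the $t_k$ are independent over f(0) [Gr, Theorem 360]. That is, $I\mapsto f(0)\vee\bigvee_{k\in I}t_k$ is a lattice homomorphism on the subsets of {1,…,n}. By induction on x, it sends $\{k:p_k\le x\}$ to f(x). ∎

## 7. Purity

**Proof of Theorem E.** For 𝒱 ⊆ 𝒟 this is Nelson's theorem [N]. Otherwise 𝒱 contains a lattice K ∈ {M₃, N₅}. Choose a, b, c ∈ K with
$$c\le a\vee b,\qquad a\wedge c=0,\qquad b\wedge c<c .$$
In M₃ take the three atoms. In N₅ take the three middle elements, with b < c.

Let L be the sublattice of $K^\omega$ consisting of all x such that

- x(n) ≰ c implies x(n+1) ≥ c, for every n;
- x(n) ≤ c for almost all n.

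For i ∈ {0,1}, let cᵢ ∈ L have value c at all n ≡ i (mod 2) and value 0 elsewhere. Define dᵢ in the same way with b∧c in place of c. Let e have value c at 0 and value 0 elsewhere. Consider the following finite system in the unknowns s₀, s₁, t₀, t₁, where i = 0, 1:
$$s_i\wedge c_i=0,\qquad t_i\wedge c_i\le d_i,\qquad s_{1-i}\wedge c_i\le s_i\vee t_i,\qquad e\le s_0\vee t_0 .$$

*The system has a solution in Id L.* Let σₙ have values a, c at positions n, n+1 and value 0 elsewhere. Let τₙ have values b, c at those positions and value 0 elsewhere. Let sᵢ and tᵢ be the ideals generated by the σₙ and by the τₙ, respectively, with n ≡ i.

The first two conditions hold because, at positions n ≡ i, members of sᵢ have values at most a and members of tᵢ have values at most b. Since c ≤ a∨b, every finitely supported element below cᵢ belongs to sᵢ∨tᵢ. This gives the last two conditions.

*The system has no solution in L.* Suppose it has one. We prove by induction on n that c ≤ sᵢ(n)∨tᵢ(n), where i ≡ n. For n = 0 this is the last condition.

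Assume it for n. If sᵢ(n) ≤ c, then sᵢ(n) = 0, so c ≤ tᵢ(n)∧c ≤ b∧c, which is false. Hence sᵢ(n) ≰ c, and so sᵢ(n+1) ≥ c. The third condition, with 1−i in place of i, gives the assertion for n+1.

The argument also shows that s₀(n) ≰ c for every even n. This contradicts s₀ ∈ L. ∎

## 8. What remains open

Theorem A does not decide sharp transferability with respect to ℳ_ω for nonplanar lattices that have two comparable gaps but no double gap. The other parts of Wehrung's Problem 1 ask for all finite lattices that admit a largest variety, and for all varieties that arise in this way. These are not settled here, although Theorem A adds 𝒟 to the values recorded in [W] for ideal-projectivity.
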